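\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{times}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LF}{\mathrm{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
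\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title[Weights and monodromy of exponential sums]{Weights and Monodromy of the Birch--Bombieri--Katz Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11T23, 11L07, 14F20}
\keywords{Exponential sums, L-function, Weights, Kloosterman sheaves, Monodromy groups, Sato--Tate law}

\begin{abstract}
We determine the weights and the monodromy group of Katz's generalization of the Birch--Bombieri sum, for any number $r\geq2$ of blocks of variables, any exponents and any characteristic. The L-function is an explicit factor times a pure polynomial. The monodromy of the pure part contains a full special linear, symplectic or special orthogonal group, with exactly one exception, of type $G_2$ in characteristic $3$. We deduce a Sato--Tate law and the best constant in the estimate of these sums, also over prime fields. For the Birch--Bombieri sum the group is $\Sp_6$ in every characteristic.
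\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Let $q$ be a power of a prime $p$, let $\psi$ be a nontrivial additive character of $\F_p$, and write $\Tr_k$ for the trace from $\F_{q^k}$ to $\F_p$. Fix $r\geq2$, positive integers $n_1,\ldots,n_r$ with sum $n$, and positive integers $b_{ij}$ ($1\leq i\leq r$, $1\leq j\leq n_i$). For $\vec a\in(\F_q^*)^r$ we study
\begin{equation*}
S_k(\vec a)=\sum_{\substack{\sum_{i=1}^r a_i\prod_{j=1}^{n_i}x_{ij}^{-b_{ij}}=1\\ x_{ij}\in\F_{q^k}^*}}\psi\Big(\Tr_k\sum_{i,j}x_{ij}\Big).
\end{equation*}
Since $\Tr_k(x^p)=\Tr_k(x)$, we lose nothing by assuming that $p\nmid b_{ij}$, and we do so throughout. Put $B_i=\sum_{j=1}^{n_i}b_{ij}$ and $M=\prod_i(1+B_i)$.

The case $r=2$, $n_1=n_2=2$, $b_{ij}=1$ is the sum estimated by Birch and Bombieri \cite{BB}, which is used in the work of Friedlander--Iwaniec \cite{FI} on the ternary divisor function and of Zhang \cite{Zh} on gaps between primes. Katz \cite{Ka87} proved in general that $|S_k(\vec a)|\leq(M-1)q^{(n-1)k/2}$. Chen and Lin \cite[Theorem 1.1]{CL} showed that the L-function of the Birch--Bombieri sum is $(1-T)(1-qT)$ times a sextic of weight $3$ with slopes $0,1,1,2,2,3$. (Their six coefficients reduce to two by scaling the variables.) In \cite{LC} they found the slopes of the general sum when $p\equiv1$ modulo all $b_{ij}$, and some of the roots of low weight. Recently Ebadi \cite{Eb1,Eb2} determined the weights and the monodromy when all $n_i$ and all $b_{ij}$ equal $1$, a case which does not include the Birch--Bombieri sum. We determine both for the whole family.

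Let
\begin{equation*}
\LF(\vec a,T)=\exp\Big(\sum_{k\geq1}S_k(\vec a)\frac{T^k}{k}\Big).
\end{equation*}
Multiplicative characters of the fields $\F_{q^k}$ are identified by means of the norm maps. Put $b_{i0}=1$, and for a character $\xi$ let
\[
e_i(\xi)=\#\{0\leq j\leq n_i:\ \xi^{b_{ij}}=1\}.
\]
Thus $e_i(1)=n_i+1$, $e_i(\xi)\leq n_i$ for $\xi\neq1$, and $\sum_\xi e_i(\xi)=1+B_i$. Let $X$ be the finite set of tuples $\chi=(\chi_1,\ldots,\chi_r)$ with all $e_i(\chi_i)>0$, and let $X^0$ be the subset where $\chi_1\cdots\chi_r=1$. For $\chi\in X$ define $c_j(\chi)$ and the degree $\delta(\chi)$ by
\[
\sum_{j=0}^{\delta(\chi)}c_j(\chi)z^j=\prod_{i=1}^r\big(1+z+\cdots+z^{e_i(\chi_i)-1}\big),
\]
with $c_j(\chi)=0$ for other $j$. Set
\[
d(\chi)=\begin{cases}\prod_ie_i(\chi_i)-\max_jc_j(\chi)&\text{if }\chi\in X^0,\\ \prod_ie_i(\chi_i)&\text{otherwise,}\end{cases}
\qquad N=\sum_{\chi\in X}d(\chi).
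\]
Let $[\chi]$ be the orbit of $\chi$ under $\chi\mapsto\chi^q$, and $f=f(\chi)$ its length. Viewing the $\chi_i$ as characters of $\F_{q^f}^*$, put
\[
\omega_\chi(\vec a)=\tau(\chi_1\cdots\chi_r)\prod_{i=1}^r\Big(\chi_i(-a_i)\prod_{j=0}^{n_i}\tau(\chi_i^{-b_{ij}})\Big),\qquad \tau(\xi)=-\sum_{x\in\F_{q^f}^*}\xi(x)\psi(\Tr_fx).
\]
Finally, let $\lambda(\vec a)=\sum_{i:B_i=1}\frac M2a_i$, a linear form over $\F_p$.

\begin{Th}\label{thm1}
For all $p$ and $\vec a$,
\begin{equation}\label{eq11}
\LF(\vec a,T)^{(-1)^n}=\frac{P(\vec a,T)}{1-T/q}\prod_{[\chi]\subset X^0}\ \prod_{0\leq j\leq\delta(\chi)/2}\big(1-\omega_\chi(\vec a)q^{(j-1)f}T^f\big)^{c_j(\chi)-c_{j-1}(\chi)},
\end{equation}
where $P(\vec a,T)=\det(1-q^{(n-1)/2}\Theta(\vec a)T)$ for a conjugacy class $\Theta(\vec a)$ in $\mathrm U(N)$. The explicit factors have weights at most $n-2$, and the one with $\chi=1$, $j=0$ cancels the denominator. Moreover
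\begin{equation}\label{eq12}
\det(-\Theta(\vec a))=\psi(\Tr_1\lambda(\vec a))\prod_{[\chi]\subset X}\Big(-\frac{\omega_\chi(\vec a)}{|\omega_\chi(\vec a)|}\Big)^{d(\chi)}.
\end{equation}
\end{Th}

\begin{Cor}\label{cor1}
For all $p$, $k$ and $\vec a$,
\[
|S_k(\vec a)|\leq Nq^{(n-1)k/2}+(M-N-1)q^{(n-2)k/2}.
\]
If all $b_{ij}=1$, then $P(\vec a,T)$ has exactly $\min(c_j(1),c_{j+1}(1))$ reciprocal roots of $q$-adic slope $j$, for $0\leq j\leq n-1$.
\end{Cor}

The polynomial $P(\vec a,qT)$ is the characteristic polynomial of Frobenius on a lisse sheaf $\cF$ of rank $N$ on $\Gm^r$, constructed in subsection \ref{ss31}. Our main result gives its geometric monodromy group $G$. Call the family \emph{self-dual} if $p=2$ or all $B_i$ are even, and put
\[
\mathbf G=\begin{cases}\Sp_N&\text{if the family is self-dual and $n$ is even,}\\ \mathrm O_N&\text{if the family is self-dual and $n$ is odd,}\\ \GL_N&\text{otherwise.}\end{cases}
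\]
Let $\kappa_0\in\{1,2\}$ be the order of $\prod_{\chi\in X}\chi^{d(\chi)}$. Put $\kappa=\kappa_0$ if the form $\lambda$ is zero, and $\kappa=p\kappa_0$ otherwise.

\begin{Th}\label{thm2}
In every characteristic,
\[
G=\{g\in\mathbf G:\ (\det g)^\kappa=1\},
\]
with exactly one exception, up to the order of the blocks. If $p=3$ and the sum is taken over $a_1/x^2+a_2/(yz)=1$, then $N=7$ and $G=\{\pm1\}\times G_2$.
\end{Th}

Let $K$ be the compact form $\mathrm{USp}(N)$, $\mathrm O(N)$ or $\mathrm U(N)$ of $\mathbf G$, and let
\[
K_q=\{g\in K:\ (\det g)^\kappa=(\det\Theta(\vec a))^\kappa\}.
\]
This coset does not depend on $\vec a$ and is given explicitly by (\ref{eq12}). In the exceptional case let $K_q$ be the compact form of $\{\pm1\}\times G_2$. We give $K_q$ its invariant probability measure.

\begin{Cor}\label{cor2}
Fix the $n_i$ and $b_{ij}$, and let $q\to\infty$ through any prime powers coprime to the $b_{ij}$. For every continuous class function $\phi$ on $\mathrm U(N)$,
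\[
\frac1{(q-1)^r}\sum_{\vec a}\phi(\Theta(\vec a))=\int_{K_q}\phi+o(1).
\]
In particular $\max_{\vec a}|S_1(\vec a)|=(N+o(1))q^{(n-1)/2}$, except that $N$ is replaced by $N-2$ if $N$ is even and $K_q=\mathrm O(N)\setminus\SO(N)$.
\end{Cor}

For the Birch--Bombieri sum the $c_j(1)$ are $1,2,3,2,1$, so Theorem \ref{thm1} and Corollary \ref{cor1} contain the theorem of \cite{CL}. Here $G=\Sp_6$ for every $p$. The numbers $q^{-3/2}S_1(\vec a)$ become distributed like the trace on $\mathrm{USp}(6)$, and the constant $6$ cannot be lowered even over prime fields. The statement on slopes in Corollary \ref{cor1} uses \cite{LC}. We do not determine the slopes when $p\not\equiv1$ modulo some $b_{ij}$.

The proof starts from an expression of the sum through Kloosterman sheaves, a route indicated in \cite[\S3.2]{CL}, and (\ref{eq11}) then follows quickly from Katz's theory. For the determinant, and for the monodromy when $r\geq3$, the plan is the one used in \cite{Eb2} for Kloosterman sheaves of rank two: stationary phase, the fourth moment and Larsen's alternative \cite{Ka04}. The main difficulty is the case $r=2$, where the error term in the fourth moment is as large as the main term. There we use instead the two commuting local monodromies at $\vec a=0$. Their logarithms are Lefschetz operators, and the Lie algebra of $G$ contains the $\fsl_2$-triples that they define. Lie algebras generated in this way were studied by Looijenga and Lunts \cite{LL}. For the Birch--Bombieri sum the module that appears is the cohomology of the flag variety of $\mathrm{SL}_3$, which they treat, and our use of $\fsl_2\times\fsl_2$ follows their work on projective bundles. In general these triples do not suffice, and we combine them with the monodromy along the two coordinate axes.

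Section \ref{sec2} collects the results that we quote and some lemmas. The theorems and corollaries are proved in section \ref{sec3}.

\section{Preliminaries}\label{sec2}
Fix a prime $\ell\neq p$ and identify $\overline{\mathbb Q}_\ell$ with $\C$. We write $\cL_\psi$ and $\cL_\xi$ for Artin--Schreier and Kummer sheaves, $[c]$ for multiplication by $c$, and $\jmath$ for the inclusion of $\Gm$ in $\A^1$ or $\mathbb P^1$. Traces inside $\psi$ are omitted. Cohomology, monodromy and constituents are geometric, and so are isomorphisms unless Frobenius is mentioned. We use Deligne's theory of weights \cite{De} freely. In particular, the monodromy group of a pure lisse sheaf has a semisimple Lie algebra.

\subsection{Kloosterman sheaves}
Let $\cK_i$ be the Kloosterman sheaf on $\Gm$ with trace function
\[
u\longmapsto(-1)^{n_i}\sum_{x_0\prod_{j\geq1}x_j^{b_{ij}}=u}\psi(x_0+x_1+\cdots+x_{n_i}),
\]
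and let $\cK_i'$ be its analogue without the variable $x_0$. The following facts are in \cite[Chapters 4, 5, 7]{GKM} and \cite[\S8.4]{ESDE}.

\begin{Th}[Deligne, Katz]\label{thmK}\
\begin{enumerate}[(i)]
\item The sheaves $\cK_i$ and $\cK_i'$ are lisse, of ranks $B_i+1$ and $B_i$, and pure of weights $n_i$ and $n_i-1$. They are tame at $0$ and totally wild at $\infty$ with Swan conductor $1$. So they are irreducible, with all breaks equal to the inverse of the rank. Cup product pairs each of them perfectly with its analogue for $\overline\psi$.
\item The sheaf $\cK_i$ is a multiplicative translate of the convolution of the sheaves $\cL_\psi\otimes\cL_\xi$, each taken $e_i(\xi)$ times. At $0$ it has one Jordan block of size $e_i(\xi)$ for each $\xi$. The same holds for $\cK_i'$ with $e_i(1)$ lowered by one.
\item Let $\cY_{i,\xi}$ be the hypergeometric sheaf whose stalk at $u$ is
\[
H^1_c\big(\Gm,\cK_i(ut)\otimes\cL_\xi(t)\otimes\cL_\psi(-t)\big).
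\]
If $e_i(\overline\xi)=0$, it is irreducible and has the same characters at $0$ as $\cK_i$. Otherwise its constituents are $\cL_{\overline\xi}$ and a translate of the convolution in (ii) with one factor $\cL_\psi\otimes\cL_{\overline\xi}$ removed.
\end{enumerate}
\end{Th}

\begin{Lemma}\label{leK}
Let $\cK$ be a translate of $\cK_i$ or $\cK_i'$, and let $m$ be its rank.
\begin{enumerate}[(i)]
\item Suppose that the monodromy group permutes the nonzero summands of a direct sum decomposition of a stalk, and that the inertia group $I_0$ fixes one summand. Then there is only one summand.
\item We have $\cK^\vee\cong[(-1)^m]^*\cK$. If $m\geq2$ and $[c]^*\cK\cong\cK\otimes\cL$ with $\cL$ lisse of rank one, then $c=1$.
\item The Lie algebra of the monodromy group of $\cK_i$ acts irreducibly.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The argument is due to Pink. We have $\cK=\pi_*\cG$ for the connected finite \'etale cover $\pi:C\to\Gm$ whose fibre is the set of summands. Since $\cK$ is totally wild at $\infty$, the sheaf $\cG$ is not tame. As its Euler characteristic is $-1$, that of $C$ is nonnegative. Hence $C=\Gm$ and $\pi$ is a Kummer cover, so $I_0$ is transitive on the fibre.

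(ii) The first statement comes from the substitution $x_j\mapsto-x_j$. The sheaf $\cL$ lies in $\cK^\vee\otimes[c]^*\cK$, whose breaks are less than $1$, so it is tame. It permutes the characters of $\cK$ at $0$ with their multiplicities, so $\cK\otimes\cL\cong\cK$ by Theorem \ref{thmK}(ii). An irreducible sheaf fixed by $[c]^*$ descends to the quotient of $\Gm$ by $\langle c\rangle$. Thus the order of $c$ divides its Swan conductor at $\infty$, which here is $1$.

(iii) The Lie algebra contains the logarithm of the unipotent monodromy at $0$, which has a unique largest Jordan block. In a decomposition into irreducible modules, exactly one summand has a block of that size. This summand is an isotypic component and is fixed by $I_0$. Apply (i) to the isotypic decomposition.
\end{proof}

\subsection{Fourier transform and specialization}\label{ss22}
For a complex $\cG$ on $\A^1$, let $\FT(\cG)$ be its Fourier transform, with stalks $R\Gamma_c(\A^1,\cG\otimes\cL_\psi(st))[1]$.

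\begin{Th}[Laumon {\cite[\S\S2.3--2.4]{La87}}, see also {\cite[\S7.4]{ESDE}}]\label{thmL}
Suppose that $\cG[1]$ is perverse, with all breaks at $\infty$ less than $1$. Then $\FT(\cG)[1]$ is perverse and lisse on $\Gm$. It is tame at $0$ if $\cG$ is tame at $\infty$. At $\infty$, $\FT(\cG)$ is $\bigoplus_v\cL_\psi(vs)\otimes Y_v$, where $v$ runs over the singular points of $\cG$ in $\A^1$, and $Y_v$ has breaks less than $1$. The representation $Y_v$ depends only on the vanishing cycles at $v$, compatibly with Frobenius. If these are tame, so is $Y_v$, and its Jordan blocks have the same sizes.
\end{Th}

We also use Deligne's semicontinuity theorem \cite{La81} in the following form. If a lisse sheaf on $Z\times\Gm$ is, on each fibre over $Z$, tame at $0$ with all breaks $1$ at $\infty$, then its $R\pr_!$ is concentrated in degree $1$ and lisse of the same rank. This holds with torsion coefficients too.

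Let $\cG$ be lisse outside a smooth divisor $z=0$ and tame along it. Modulo each power of $\ell$, it extends to a lisse sheaf after extracting a root of $z$. Restricting to the divisor and passing to the limit gives the \emph{specialization} of $\cG$, a lisse sheaf on the divisor with an action of tame inertia \cite[\S1.7]{De}. This is an exact tensor functor which preserves ranks. Hence the monodromy group of the specialization is a subgroup of that of $\cG$. At a normal crossing one may specialize twice, in either order.

\subsection{Lie algebras with an element of small rank}
The first lemma is standard, see \cite[(1.1)]{LL}.

\begin{Lemma}\label{leJM}
Let $\fg\subset\fgl(V)$ be semisimple and let $(E,H,F)$ be an $\fsl_2$-triple in $\fgl(V)$. If $E,H\in\fg$, then $F\in\fg$.
\end{Lemma}
\begin{proof}
Let $\pi:\fgl(V)\to\fg$ be a $\fg$-equivariant projection. Then $F-\pi(F)$ commutes with $E$ and has weight $-2$, so it is zero.
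\end{proof}

\begin{Lemma}\label{leRk}
Let $\fg\subset\fgl(V)$ be semisimple and irreducible, and suppose that it contains an element of square zero and of rank $1$ or $2$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\fg$ is $\fsl(V)$, $\fsp(V)$ or $\fso(V)$.
\item $\fg=\fg_*\times\fsl_2$ and $V=V_*\otimes\C^2$, with $\fg_*=\fsl(V_*)$ or $\fsp(V_*)$ and $\dim V_*>2$.
\item $\fg$ is of type $G_2$ and $\dim V=7$, or $\fg=\fso_7$ and $\dim V=8$.
\end{enumerate}
If the rank is $1$, then $\fg$ is $\fsl(V)$ or $\fsp(V)$.
\end{Lemma}
\begin{proof}
By the Borel fixed point theorem we may assume, without raising the rank, that the element is a highest root vector of a simple ideal. Suppose first that $\fg$ is simple. The highest weight takes the value $1$ on the coroot of the highest root. The representations with this property, and the ranks of a highest root vector on them, are as follows.
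\begin{itemize}
\item $\Lambda^j\C^m$ for $\fsl_m$, with rank $\binom{m-2}{j-1}$.
\item The primitive part $\Lambda_0^j\C^{2m}$ for $\fsp_{2m}$, with rank $\dim\Lambda_0^{j-1}\C^{2m-2}$.
\item For $\fso_m$ with $m\geq7$, the vector representation, with rank $2$, and the spin or half-spin representations, with rank $\frac14\dim V$.
\item The smallest representations of $G_2,F_4,E_6,E_7$, with ranks $2,6,6,12$.
\end{itemize}
This gives (a) or (c), and the last assertion. If $\fg$ is not simple, then $V$ is a tensor product. The element must have rank $1$ on its own factor, and the other factor must have dimension $2$. This gives (b) or $\fso_4$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec3}

\subsection{Weights of $\LF(\vec a,T)$}\label{ss31}
Put $\cG_{\vec a}=\bigotimes_i[a_i]^*\cK_i$. It has rank $M$ and weight $n$, is tame at $0$, and has breaks at most $1/2$ at $\infty$. By the semicontinuity theorem, the spaces
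\[
\cH_{\vec a}=H^1_c\big(\Gm,\cG_{\vec a}\otimes\cL_\psi(-t)\big)
\]
form a lisse sheaf $\cH$ of rank $M$ on $\Gm^r$. Detecting the equation of summation by a sum over $t$ gives $(-1)^nq^kS_k(\vec a)=1-\tr(\Frob^k\mid\cH_{\vec a})$, that is,
\begin{equation}\label{eq31}
\LF(\vec a,T)^{(-1)^n}=\frac{\det(1-\Frob\, T/q\mid\cH_{\vec a})}{1-T/q}.
\end{equation}
In the exact sequence
\[
0\to\cG_{\vec a}^{I_0}\to\cH_{\vec a}\to H^1\big(\mathbb P^1,\jmath_*(\cG_{\vec a}\otimes\cL_\psi(-t))\big)\to0,
\]
the first term has weights at most $n$ and the last is pure of weight $n+1$. By the weight filtration, it is the stalk of an exact sequence of lisse sheaves
\[
0\to\cT\to\cH\to\cF\to0 .
\]

Let $\chi\in X$ and work over $\F_{q^f}$. The line $(\cK_i\otimes\cL_{\overline\chi_i})^{I_0}$ injects into $H^1_c(\Gm,\cK_i\otimes\cL_{\overline\chi_i})$. This is also a line, and by the trace formula its Frobenius eigenvalue is $\gamma_i=\prod_{j=0}^{n_i}\tau(\chi_i^{-b_{ij}})$. So the $\chi_i$-block of $[a_i]^*\cK_i$ at $0$ has as graded pieces the unramified twists of $\cL_{\chi_i}$ by $\chi_i(a_i)\gamma_iq^{fj}$, for $0\leq j<e_i(\chi_i)$. The tensor product of these blocks therefore has the graded pieces
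\begin{equation}\label{eq32}
\cL_{\chi_1\cdots\chi_r}\ \text{ twisted by }\ q^{fj}\prod_i\chi_i(a_i)\gamma_i,\quad\text{with multiplicity }c_j(\chi).
\end{equation}
It has $I_0$-invariants only if $\chi\in X^0$. In that case the Clebsch--Gordan rule shows that the eigenvalues on the invariants are the $\omega_\chi(\vec a)q^{fj}$ with $0\leq j\leq\delta(\chi)/2$, with multiplicities $c_j(\chi)-c_{j-1}(\chi)$. There are $\max_jc_j(\chi)$ of them. The Frobenius of $\F_q$ permutes the blocks in the orbit $[\chi]$ cyclically. With (\ref{eq31}), this proves (\ref{eq11}) and shows that $\cF$ has rank $N$.

By Chebotarev's theorem, these eigenvalues also show that the constituents of $\cT$ are products of Kummer sheaves. On the ray $s\mapsto\vec a/s$ we have
\begin{equation}\label{eq33}
\cH_{\vec a/s}=\FT(\jmath_!\cG_{\vec a})_{-s},
\end{equation}
and $\cT$ restricts to the constant subsheaf $\cG_{\vec a}^{I_0}$.

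\begin{proof}[Proof of Corollary \ref{cor1}]
The estimate follows from (\ref{eq11}). Let all $b_{ij}=1$, so that $X=\{1\}$, and write $c_j=c_j(1)$. By \cite[Corollary 1.2]{LC}, the polynomial $\LF(\vec a,T)^{(-1)^n}$ has $c_{j+1}$ reciprocal roots of slope $j$. By (\ref{eq11}), exactly $\max(c_{j+1}-c_j,0)$ of them do not come from $P$.
\end{proof}

\subsection{Determinant and duality}
\begin{Lemma}\label{leLine}
Fix all coordinates except $a_i$. On the resulting line, $\cH$ is tame at $0$. If $B_i\geq2$, its breaks at $\infty$ are less than $1$. If $B_i=1$, then at $\infty$ it is $Y_0\oplus(\cL_\psi(a_i)\otimes Y_1)$, where $Y_0$ and $Y_1$ have dimension $M/2$ and breaks less than $1$. In this last case, $G$ contains an element whose eigenvalues are a primitive $p$-th root of unity, $M/2$ times, and $1$, $N-M/2$ times.
\end{Lemma}
\begin{proof}
Let $\cG'=\bigotimes_{j\neq i}[a_j]^*\cK_j$. As $\cK_i$ is the convolution of $\cK_i'$ and $\cL_\psi$, the restriction of $\cH$ is the convolution of $\cK_i'$ with $u\mapsto\FT(\jmath_!\cG')_{u-1}$. By Theorem \ref{thmL}, the latter is lisse outside $u=1$, tame at $\infty$, and of generic rank $M/(1+B_i)$. Up to translation and Kummer twists, convolution with $\cK_i'$ consists of $B_i$ applications of
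\[
\cG\mapsto\jmath^*\FT(\jmath_!\,\mathrm{inv}^*\cG),\qquad\mathrm{inv}(u)=1/u,
\]
and there is no translation or twist if $B_i=1$. Each application gives a lisse sheaf which is tame at $0$. In the first, the singular points are $0$ and $1$, and $Y_0$ has dimension $M/(1+B_i)$. In the later ones, $0$ is the only singular point. This proves the statements about $\cH$. Since $\cT$ is tame, the required element is found in the ramification group with upper index $1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
The rank one sheaf $\mathcal D=\det\cH\otimes\cL_\psi(-\lambda)$ has finite order after a constant twist \cite[1.3.4]{De}. By Lemma \ref{leLine} it is tame on every coordinate line. So the trace function of its $p$-primary part is constant on these lines, hence constant on $(\F_{q^k}^*)^r$ for every $k$. Thus $\mathcal D$ has geometric order prime to $p$, and it is tame on the ray $\vec a/s$.

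Let $\cG^0$ be the tame sheaf on $\Gm$ over $\F_q$ which agrees with $\cG_{\vec a}$ on the decomposition group at $0$. The sheaf $\cL_\psi(\lambda(\vec a)/s)$ is trivial on the decomposition group at $s=\infty$. By (\ref{eq33}) and Theorem \ref{thmL}, the sheaves $\mathcal D_{\vec a/s}$ and $\det\FT(\jmath_!\cG^0)_{-s}$ agree on that group. Both are tame, so they are isomorphic over $\F_q$. Taking $s=1$ and using (\ref{eq32}), we get
\[
\det(-\Frob\mid\cH_{\vec a})=\psi(\lambda(\vec a))\prod_{[\chi]\subset X}\prod_j\big(-\omega_\chi(\vec a)q^{fj}\big)^{c_j(\chi)}.
\]
Dividing by the contribution of $\cT$ and then by the absolute value gives (\ref{eq12}).
\end{proof}

\begin{Lemma}\label{leDual}
We have $\det G=\mu_\kappa$. In the self-dual case there is a perfect pairing $\cF\times\cF\to\C(-n-1)$ over $\F_q$ which is $(-1)^{n+1}$-symmetric.
\end{Lemma}
\begin{proof}
Apply (\ref{eq12}) over the fields on which all $\chi\in X$ are defined. It shows that $\det\cF$ is the product of $\cL_\psi(\lambda)$ and the Kummer sheaf of $\prod\chi^{d(\chi)}$. This character has order at most $2$, since $d(\chi)=d(\overline\chi)$.

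In the self-dual case, cup product and the involution $x_j\mapsto-x_j$ give perfect pairings $\cK_i(u)\times\cK_i(-u)\to\C(-n_i)$. Exchanging the two arguments multiplies them by $(-1)^{n_i}$. Their product pairs $\cG_{\vec a}\otimes\cL_\psi(-t)$ with its pullback under $t\mapsto-t$, with sign $(-1)^n$. Poincar\'e duality on $H^1(\mathbb P^1,\jmath_*(\cdot))$ contributes one more sign.
\end{proof}

Let $\fg$ be the Lie algebra of $G$. By Lemma \ref{leDual} we have $G\subset\mathbf G$. The formula in Theorem \ref{thm2} will follow once we show that $\fg$ is $\fsp_N$, $\fso_N$ or $\fsl_N$ in the three cases that define $\mathbf G$.

\subsection{Monodromy for $r\geq3$}
Fix $i$ and write $\cK=\cK_i$. For $t=(t_1:t_2:t_3:t_4)\in\mathbb P^3(\overline\F_q)$ with nonzero coordinates, let $\nu_i(t)$ be the dimension of the space of invariants of
\[
[t_1]^*\cK\otimes[t_2]^*\cK\otimes[t_3]^*\cK^\vee\otimes[t_4]^*\cK^\vee .
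\]
Let $\Pi$ be the plane $t_1+t_2=t_3+t_4$. It contains the lines
\[
L_1:\ t_1=t_3,\ t_2=t_4,\qquad L_2:\ t_1=t_4,\ t_2=t_3,\qquad L_3:\ t_1=-t_2,\ t_3=-t_4 .
\]
The next lemma is a form of the Goursat argument of \cite[\S1.8]{ESDE} which does not require knowing the group of $\cK$.

\begin{Lemma}\label{leG}
The function $\nu_i$ is supported on finitely many points and lines, and among these lines only $L_1,L_2,L_3$ can lie in $\Pi$. With finitely many exceptions, $\nu_i\leq1$ on $L_1\cup L_2\cup L_3$, and $\nu_i=0$ on $L_3$ if $p$ and $B_i$ are odd.
\end{Lemma}
\begin{proof}
View the Lie algebra $\fk$ of the monodromy group of $\cK$ as a subsheaf of $\End\cK$. Its constituents have rank at least $3$ and are tame at $0$, so they are wild at $\infty$. As in Lemma \ref{leK}(ii), each is fixed by only finitely many translations. Call $t_j$ and $t_l$ related if $[t_j]^*\fk$ and $[t_l]^*\fk$ have a common constituent. This confines $t_j/t_l$ to a finite set.

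The monodromy Lie algebra $\fh$ of $\bigoplus_j[t_j]^*\cK$ is a subsheaf of $\bigoplus_j[t_j]^*\fk$ which maps onto each summand. If the coordinates fall into two sets with no relation between them, the two projections of $\fh$ have no common constituent, so $\fh$ is their product. Since $\fk$ has no invariants in $\cK$, we have $\nu_i(t)=0$ unless every coordinate is related to another one. Then either $t$ lies in a finite set, or the coordinates form two pairs with ratios in a finite set. The only lines of this kind in $\Pi$ are $L_1,L_2,L_3$.

At all but finitely many points of these three lines the two pairs are unrelated. By Lemma \ref{leK}(iii), each pair then contributes at most a line of $\fh$-invariants. On $L_3$ such a line is a subsheaf $\cL$ of $\cK\otimes[-1]^*\cK$, so $[-1]^*\cK\cong\cK^\vee\otimes\cL$. By Lemma \ref{leK}(ii), this forces $(-1)^{B_i}=1$ in $\F_p$.
\end{proof}

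Let $Q=q^k$, and let $\mathrm{kl}_i$ be the trace function of $\cK_i$ over $\F_Q$, divided by $Q^{n_i/2}$. By Deligne's theorem and the Euler--Poincar\'e formula,
\[
C_i(t)=\frac1Q\sum_{a\in\F_Q^*}\mathrm{kl}_i(at_1)\mathrm{kl}_i(at_2)\overline{\mathrm{kl}_i(at_3)\mathrm{kl}_i(at_4)}
\]
satisfies $|C_i(t)|\leq\nu_i(t)+O(Q^{-1/2})$, uniformly in $t$. Over $\F_Q$ we have
\[
\tr\Theta(\vec a)=-Q^{-1/2}\sum_{t\in\F_Q^*}\psi(-t)\prod_i\mathrm{kl}_i(a_it)+O(Q^{-1/2}).
\]
Expand the fourth power and sum over the scalar multiples of each quadruple. This gives
\[
\frac1{Q^r}\sum_{\vec a}|\tr\Theta(\vec a)|^4=\frac1Q\sum_{t\in\Pi}\prod_iC_i(t)-\frac1{Q^2}\sum_{t\in\mathbb P^3}\prod_iC_i(t)+O(Q^{-1/2}),
\]
where $t$ runs over $\F_Q$-points with nonzero coordinates. The points at which all $\nu_i$ vanish contribute $O(Q^{1-r/2})$, which tends to $0$ because $r\geq3$. By Lemma \ref{leG}, the other points outside $L_1,L_2,L_3$ contribute $O(Q^{-1})$. Each of the three lines contributes at most $1+o(1)$, and $L_3$ contributes $o(1)$ unless the family is self-dual.

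Let $V$ be a stalk of $\cF$. The upper limit of the left side as $k\to\infty$ is $\dim\End_G(\End V)$ \cite{Ka04}. So this dimension is at most $3$ in the self-dual case and at most $2$ otherwise. Note that $N\geq d(1)\geq n\geq3$. In the self-dual case $\End V$ is the sum of the scalars, the Lie algebra of $\mathbf G$ and a nonzero complement. Otherwise it is the sum of the scalars and $\fsl_N$. These summands must therefore be irreducible, and it remains to see that $\fg\neq0$. By (\ref{eq33}) and Theorem \ref{thmL}, $\cH$ has a Jordan block of size $n+1$ at $s=\infty$. Since $\cT$ is constant on the ray, $G$ contains a nontrivial unipotent element. This proves Theorem \ref{thm2} for $r\geq3$.

\subsection{Monodromy for $r=2$}
\subsubsection{The origin and the axes}
Let $\sigma_1,\sigma_2$ denote the action of a fixed generator of tame inertia along $a_1=0$ and along $a_2=0$, and let $x,y$ be the logarithms of their unipotent parts.

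\begin{Prop}\label{prLoc}
The sheaf $\cF$ is tame along both axes of $\A^2$.
\begin{enumerate}[(i)]
\item Its specialization at the origin is $V=\bigoplus_{\chi\in X}V_\chi$, where the semisimple part of $\sigma_i$ acts on $V_\chi$ through $\chi_i$. As a $\C[x,y]$-module, $V_\chi$ is
\[
R_\chi=\C[x,y]/(x^{e_1(\chi_1)},y^{e_2(\chi_2)})
\]
if $\chi_1\chi_2\neq1$, and $R_\chi/\ker(x+y)$ if $\chi_1\chi_2=1$.
\item Let $G_1\subset G\subset\GL(V)$ be the monodromy group of the specialization of $\cF$ along $a_2=0$. It contains $\sigma_1$ and commutes with $\sigma_2$. The $G_1$-constituents of $\bigoplus_{\chi_1}V_{(\chi_1,\xi)}$ are those of $e_2(\xi)$ copies of $\cY_{1,\xi}$, with some Kummer sheaves removed. The $G_1$-module $y^{n_2}V$ is a translate of $\cK_1'$.
\end{enumerate}
The same holds with the indices $1$ and $2$ exchanged.
\end{Prop}
\begin{proof}
The specialization of $\cK_i(a_it)$ along $a_i=0$ is the tame sheaf $\cE_i$ on the $t$-line which has the same local monodromy at $0$ as $\cK_i$, and $\sigma_i$ acts on it by this monodromy. Modulo a power of $\ell$ and after extracting roots of $a_1$ and $a_2$, the sheaf $\cK_1(a_1t)\otimes\cK_2(a_2t)\otimes\cL_\psi(-t)$ extends to a lisse sheaf on $\A^2\times\Gm$. On every fibre, including those over the axes, it is tame at $0$ with all breaks $1$ at $\infty$. By the semicontinuity theorem and base change, $\cH$ is tame along the axes, and its specializations are obtained by replacing $\cK_i(a_it)$ with $\cE_i$.

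By Theorem \ref{thmK}(ii), $\cE_1\otimes\cE_2$ has stalks free of rank one over the algebra $R=\prod_\chi R_\chi$ generated by $\sigma_1,\sigma_2$. On tame lisse sheaves, the functor $H^1_c(\Gm,\,\cdot\otimes\cL_\psi(-t))$ is exact and preserves ranks. So the specialization of $\cH$ at the origin has dimension $\dim R$, and has dimension one modulo each maximal ideal. It is therefore isomorphic to $R$. Since $\cT$ is constant on the diagonal, its specialization lies in $\ker(\sigma_1\sigma_2-1)$. Both have dimension $\dim(\cK_1\otimes\cK_2)^{I_0}$, so they are equal. This proves (i).

The $\xi$-part of $\cE_2$ is filtered by the powers of $y$, with $e_2(\xi)$ quotients $\cL_\xi$. Since $\cT$ has only Kummer constituents, we get the list in (ii). Finally $y^{n_2}R$ is the module $\cY_{1,1}$, whose constituents are a translate of $\cK_1'$ and the constant sheaf. It meets $\cT$, which contains $x^{n_1}y^{n_2}\in R_{(1,1)}$. So its image in $V$ is the translate of $\cK_1'$.
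\end{proof}

Put $A=V_{(1,1)}$. Note that
\begin{equation}\label{eq34}
A\text{ is the only }V_\chi\text{ on which }x^{n_1}\neq0\text{ and }y^{n_2}\neq0 .
\end{equation}

\begin{Prop}\label{prIrr}
The Lie algebra $\fg$ acts irreducibly on $V$.
\end{Prop}
\begin{proof}
We have $x,y\in\fg$, and the nonzero $V_\chi$ are indecomposable $\C[x,y]$-modules. Decompose $V$ into irreducible $\fg$-modules. By (\ref{eq34}) and the Krull--Schmidt theorem, exactly one of them, say $W$, has a direct summand isomorphic to $A$ over $\C[x,y]$. So $W$ is an isotypic component, and it is fixed by $\sigma_1$ and $\sigma_2$. Let $W'$ be the sum of the other isotypic components. Then each $V_\chi$ lies in $W$ or in $W'$, and $A\subset W$.

The group $G_1$ permutes the images of the isotypic components under $y^{n_2}$, and $y^{n_2}W$ is nonzero and fixed by $\sigma_1$. By Proposition \ref{prLoc}(ii) and Lemma \ref{leK}(i), it is the only nonzero image. Hence $G_1$ preserves $W$ and $W'$.

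Fix $\chi_2$. The constituent of $\cY_{1,\chi_2}$ which is not a Kummer sheaf occurs in the $\chi_2$-part of $W$ or of $W'$. By Theorem \ref{thmK}(iii), its characters at $0$ are those $\chi_1$ of $\cK_1$ for which $\chi_1\chi_2\neq1$ or $e_1(\chi_1)\geq2$. They include $1$. So for all these $\chi_1$, the spaces $V_{(\chi_1,\chi_2)}$ and $V_{(1,\chi_2)}$ lie in the same summand of $W\oplus W'$. In particular all $V_{(\chi_1,1)}$ lie in $W$, and by symmetry so do all $V_{(1,\chi_2)}$. It follows that $V_\chi\subset W$ if $\chi_1\chi_2\neq1$ or $e_1(\chi_1)\geq2$, and by symmetry if $e_2(\chi_2)\geq2$. The remaining $V_\chi$ are zero.
\end{proof}

The semisimple parts of $\sigma_1,\sigma_2$ generate a finite group. Let $\fl$ be the derived algebra of its centralizer in $\fg$. It is semisimple, preserves each $V_\chi$, and contains $x$ and $y$. Grade $V_\chi$ by giving $x$ and $y$ degree $2$, and let $h$ be the image of the grading operator under an $\fl$-equivariant projection $\fgl(V)\to\fl$. Then
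\[
h\in\fl,\qquad[h,x]=2x,\qquad[h,y]=2y,\qquad\tr(h\mid V_\chi)=0 .
\]
On the successive quotients of the $(x,y)$-adic filtration of $V_\chi$, the element $h$ acts by scalars increasing in steps of $2$. So $V_\chi$ has a generator which is an eigenvector of $h$. Using these generators in Proposition \ref{prLoc}(i), we may assume that $h$ is the grading operator, shifted to have trace zero on each $V_\chi$.

In the next two steps we number the blocks so that $n_1\leq n_2$. Put $B=\C[x]/(x^{n_1+1})$. Then
\begin{equation}\label{eq35}
A=B[y]/\big(y^{n_2}-xy^{n_2-1}+\cdots+(-x)^{n_2}\big),
\end{equation}
because this polynomial is killed by $x+y$ in $R_{(1,1)}$ and both sides have dimension $(n_1+1)n_2$.

\subsubsection{The case $n_1\geq2$}
\begin{Prop}\label{prBig}
If $2\leq n_1\leq n_2$, then $\fg$ is $\fsl(V)$, $\fsp(V)$ or $\fso(V)$.
\end{Prop}
\begin{proof}
Let $\fa$ be the image of $\fl$ in $\fgl(A)$, and let $l=n_2-1$. By the graded Jacobson--Morozov theorem, there is an $\fsl_2$-triple $(x,H_1,F_1)$ in $\fa$ with $h$-weights $2,0,-2$. It commutes with $H_2=h-H_1$. Since $A$ is free over $B$, it is the tensor product of the irreducible module of dimension $n_1+1$ and a space $U$ of dimension $n_2$, on which $H_2$ acts. Write
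\[
y=\sum_jx^j\otimes Y_j,\qquad Y_j\in\End U,\qquad[H_2,Y_j]=(2-2j)Y_j .
\]
The terms have distinct $H_1$-weights, so each lies in $\fa$. The operator $Y_0$ is $y$ acting on $A/xA$, so it is a single nilpotent Jordan block. As $H_2$ is semisimple of trace zero, $(Y_0,H_2)$ extends to a triple acting irreducibly on $U$. It lies in $\fa$ by Lemma \ref{leJM}. So $\fa$ contains $\fsl_2\times\fsl_2$, acting irreducibly on $A$. Under this algebra, $\End A$ is the sum of the pairwise nonisomorphic irreducible modules $Q_{i,j}$ generated by $x^i\otimes Y_0^j$, for $0\leq i\leq n_1$ and $0\leq j\leq l$. Thus $\fa$ is a sum of some of the $Q_{i,j}$.

We claim that $Q_{2,1}\subset\fa$. Since $Y_1$ has weight zero, $Y_1=c+[Y_0,Z]$ with $c\in\C$ and $x\otimes Z\in\fa$. Conjugating $y$ by $\exp(x\otimes Z)$ gives an element
\[
y'=1\otimes Y_0+cx\otimes1+x^2\otimes Y_2'+\cdots
\]
of $\fa$. By (\ref{eq35}) and Newton's formulas, the traces of $y$ and $y^2$ over $B$ are $x$ and $-x^2$. The same holds for $y'$, so $n_2c=1$ and $n_2c^2+2\tr(Y_0Y_2')=-1$. Hence $\tr(Y_0Y_2')\neq0$. The element $x^2\otimes Y_2'$ of $\fa$ thus has a nonzero component in $Q_{2,1}$, which proves the claim.

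Now consider the brackets
\begin{align*}
[x^2\otimes Y_0,H_1\otimes Y_0^j]&=-4x^2\otimes Y_0^{j+1},\\
[x^2\otimes Y_0,F_1^2\otimes Y_0^j]&=[x^2,F_1^2]\otimes Y_0^{j+1},\\
[x^2\otimes H_2,x^i\otimes Y_0^l]&=2l\,x^{i+2}\otimes Y_0^l .
\end{align*}
The first leads from $Q_{1,j}$ to $Q_{2,j+1}$. The second leads from $Q_{2,j}$ to $Q_{1,j+1}$, because $\tr([x^2,F_1^2]H_1)=4\tr(x^2F_1^2)\neq0$. So $\fa$ contains $Q_{1,l}$ or $Q_{2,l}$. By the third, it contains $x^i\otimes Y_0^l$ for $i=n_1$ or $i=n_1-1$. This element has square zero and rank $1$ or $2$.

If $n_2=2$, then $\dim A=6$ and $x^2\otimes Y_0$ has rank $1$, so $\fa$ is $\fsl_6$ or $\fsp_6$. Otherwise $\dim A\geq9$, and $A$ has no tensor factor of dimension $2$ as a module over $\fsl_2\times\fsl_2$. So we are in case (a) of Lemma \ref{leRk}. In both cases $\fa$ is simple, and its only nontrivial modules of dimension at most $\dim A$ are $A$ and $A^\vee$.

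Let $\fs$ be the simple ideal of $\fl$ which maps onto $\fa$. For $\chi\neq1$ we have $\dim V_\chi\leq(n_1+1)n_2=\dim A$. If $\fs$ acted nontrivially on $V_\chi$, then $V_\chi$ would be $A$ or $A^\vee$ as an $\fl$-module, contrary to (\ref{eq34}). So $\fs$ acts on $V$ as the sum of $A$ and a trivial module, and Lemma \ref{leRk} applies to $\fg$. In case (b), $\fs$ would lie in $\fg_*$ and $A$ would occur with even multiplicity. In case (c) we would have $\dim A=6$, and then $\fg$ has an element of rank $1$. Only case (a) is left.
\end{proof}

\subsubsection{The case $n_1=1$}
\begin{Prop}\label{prSmall}
If $n_1=1$, then $\fg$ is $\fsl(V)$, $\fsp(V)$ or $\fso(V)$, or else $p=3$, $b_{11}=2$, $B_2=n_2=2$ and $\fg$ is of type $G_2$.
\end{Prop}
\begin{proof}
Write $b=b_{11}$ and $u=n_2$. By (\ref{eq35}), $A=\C[x,y]/(x^2,(y-x/u)^u)$. Every other $V_\chi$ has the form $\C[x,y]/(x^e,y^{e'})$, because $e_1(\chi_1)=1$ if $\chi\in X^0$ and $\chi\neq1$. Define operators on $V$ by
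\[
(E,E',E'')=\begin{cases}(x/u,\ y-x/u,\ 0)&\text{on }A,\\ (0,\ y,\ x)&\text{on }V_\chi\text{ for }\chi\neq1 .\end{cases}
\]
They extend to three commuting triples $(E,H,F)$, $(E',H',F')$, $(E'',H'',F'')$, the last two possibly zero, with $h=H+H'+H''$. For $c\neq0,-1/u$, the triple through $cx+y=(cu+1)E+E'+cE''$ and $h$ has third member
\[
(cu+1)^{-1}F+F'+c^{-1}F''.
\]
It lies in $\fg$ by Lemma \ref{leJM}. Varying $c$ gives $F,F',F''\in\fg$. Taking brackets with $y=E+E'$, we see that $\fg$ contains $\fs=\langle E,H,F\rangle$ and $\fs'=\langle E',H',F'\rangle$. We have $A=\C^2\otimes U$, where $U$ is an irreducible $\fs'$-module of dimension $u$. The element $E$ has square zero and rank $u$. If $u=1$ we conclude by Lemma \ref{leRk}, so assume $u\geq2$.

\smallskip\noindent\emph{An element of rank two.}
Let $\mathfrak t$ be the triple $(y,H+H',F+F')$. Under $\mathfrak t$ we have $A=A_+\oplus A_-$, where $A_+$ and $A_-$ are irreducible of dimensions $u+1$ and $u-1$, with lowest vectors $1$ and $v=y-x$. The operator $x$ commutes with $y$, and
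\[
x\cdot1=y-v,\qquad xv=y^2-yv .
\]
So its diagonal blocks are $y$ on $A_+$ and $-y$ on $A_-$.

Let $V^\flat=\bigoplus_{\chi_1}V_{(\chi_1,1)}$ and $D=y^uV$. As a $\mathfrak t$-module, $V^\flat=(A_+\otimes D)\oplus A_-$, with $D$ as multiplicity space. By Proposition \ref{prLoc}(ii), the $G_1$-module $D$ is a translate of $\cK_1'$, the direct image of $\cL_\psi$ under the $b$-th power map. It is irreducible and nontrivial, has dimension $b$, and has finite monodromy. The $G_1$-constituents of $V^\flat$ are $u+1$ copies of $D$ and $u-1$ trivial ones.

An element $g\in G_1$ commutes with $y$, so it has only components of nonnegative weight for $H+H'$. Hence $\bar g=\lim_{z\to0}z^{H+H'}gz^{-H-H'}$ exists in $G$ and commutes with $\mathfrak t$. It preserves $V^\flat$ and acts on $D$ as $g$ does. The representation $g\mapsto\bar g$ on $V^\flat$ has the same character as the original one, so it is trivial on $A_-$. Average $\bar gx\bar g^{-1}$ over representatives of the finite image of $G_1$ in $\GL(D)$. The blocks between $A_+\otimes D$ and $A_-$ disappear. The block of $x$ on $A_+\otimes D$ is the tensor product of $y$ and an idempotent of rank one, so its average is $y/b$. We obtain an element of $\fg$ which acts as $y/b$ on $A_+$ and as $-y$ on $A_-$.

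By Casimir's formula, $\Omega=EF'+FE'+\frac12HH'$ is scalar on $A_+$ and on $A_-$. So a linear combination of $y$ and the element just found acts on $A$ as $y\Omega$. Its component of $H$-weight $2$ lies in $\fg$, vanishes on the other $V_\chi$, and equals
\[
E\big(E'F'-\tfrac12H'\big)=\tfrac14E\,(u^2-1-H'^2).
\]
Hence $EH'^2\in\fg$. For $Y,Y'\in\End U$ we have $[[EY,F],EY']=E(YY'+Y'Y)$. It follows that $E\phi(H'^2)\in\fg$ for every polynomial $\phi$. Choose $\phi(H'^2)$ to be the projection on the two extreme weight spaces of $U$. This gives an element of square zero and rank $2$, so Lemma \ref{leRk} applies.

\smallskip\noindent\emph{Case (b) does not occur.}
Since $H$ has only the eigenvalues $0,\pm1$, the algebra $\fs$ lies in one factor of $\fg_*\times\fsl_2$. If it is the second factor, then $u=\dim V_*>2$ and $E$ spans the part of $\fg$ of $H$-weight $2$. This contradicts $EH'^2\in\fg$. So $\fs\subset\fg_*$, and $U\cong EV_*\otimes\C^2$ as an $\fs'$-module. As $U$ is irreducible, $u=2$ and $E'$ has a nonzero component in $\fsl_2$. So does $y$.

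Now $G\subset\GL(V_*)\otimes\GL_2$, and the centralizer of a nonzero nilpotent element in $\mathrm{PGL}_2$ is torsion free. Hence a finite subgroup of $G$ which commutes with $y$ lies in $\GL(V_*)\otimes1$, and its fixed space has even dimension. Take the group generated by the semisimple part of $\sigma_2$ and the wild inertia at $\infty$ in $G_1$. Its fixed space is the tame part of $V^\flat$, which has dimension $u-1=1$. This is a contradiction.

\smallskip\noindent\emph{Case (c).}
The spaces $V_\chi$ with $\chi_1=1$ or $\chi_2=1$ have total dimension $2B_2+(b-1)(u+1)$, and there are no others if $b=1$ or $B_2=u$. So $N\in\{7,8\}$ leaves two possibilities.

The first is $b=1$, $B_2=4$, $N=8$. Here $G$ normalizes $\mathrm{Spin}_7$, so it lies in $\C^*\cdot\SO_8$. By Lemma \ref{leLine}, some element of $\SO_8$ then has exactly two eigenvalues, with multiplicities $5$ and $3$. They must be $1$ and $-1$ in some order, so the determinant is $-1$, which is absurd.

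The second is $b=2$, $B_2=u=2$, $N=7$. Here $p$ is odd, $G\subset\mathrm O_7$, and so $G\subset\{\pm1\}\times G_2$. Also $V=V^\flat$, so the wild inertia in $G_1$ contains an element with eigenvalues $\zeta,\zeta,\zeta,\zeta^{-1},\zeta^{-1},\zeta^{-1},1$, where $\zeta$ has order $p$. It has odd order and so lies in $G_2$. An element of $G_2$ has eigenvalues $1,z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}$ with $z_1z_2z_3=1$. This forces $\zeta^3=1$, so $p=3$.
\end{proof}

\subsubsection{The type of the classical group}
Suppose that $\fg$ is $\fsl(V)$, $\fsp(V)$ or $\fso(V)$. In the self-dual case, Lemma \ref{leDual} shows that it is the Lie algebra of $\mathbf G$. Otherwise $p$ is odd, and we renumber the blocks so that $B_1$ is odd. Assume that $\fg\neq\fsl(V)$. Then $N>2$, and $G$ preserves a nondegenerate form $\langle\ ,\ \rangle$ up to a character.

If $B_1=1$, then $N=2B_2$. Lemma \ref{leLine} gives an element with eigenvalues $\zeta$ and $1$, of distinct positive multiplicities $B_2+1$ and $B_2-1$, where $\zeta$ has order $p$. The eigenvalues of a similitude with multiplier $\mu$ are stable under $z\mapsto\mu/z$. So $\zeta^2=\mu=1$, a contradiction. If $B_1\geq3$, the form $\langle y^{n_2}v,w\rangle$ is nondegenerate on $V/\ker y^{n_2}\cong y^{n_2}V$. By Proposition \ref{prLoc}(ii), the dual $[-1]^*\cK_1'$ of $\cK_1'$ is then a twist of $\cK_1'$ by a sheaf of rank one, contrary to Lemma \ref{leK}(ii). This proves Theorem \ref{thm2} outside the exceptional case.

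\subsection{The exceptional case}
Let $p=3$, $n_1=1$, $b_{11}=2$ and $B_2=n_2=2$. We know that $\fg$ is $\fso_7$ or of type $G_2$. Let $\eta$ be the quadratic character of $\F_q^*$. We shall prove that, as $q$ runs over the powers of $3$,
\begin{equation}\label{eq36}
\sum_{\vec a}\eta(a_1)S_1(\vec a)^3=q^5+O(q^4).
\end{equation}
We have $S_1(\vec a)=q\tr\Theta(\vec a)+1$, and $\fso_7$ has no invariants in $V^{\otimes3}$. So if $\fg=\fso_7$, the left side would be $O(q^{9/2})$. Thus (\ref{eq36}) implies that $\fg$ is of type $G_2$. Since $\kappa=2$, it follows that $G$ is the full normalizer $\{\pm1\}\times G_2$ of $G_2$ in $\mathrm O_7$.

Write $\mathrm{Kl}(c)=\sum_{yz=c}\psi(y+z)$. Then
\[
S_1(\vec a)=\sum_{x\neq0,\ x^2\neq a_1}\psi(x)\,\mathrm{Kl}\Big(\frac{a_2x^2}{x^2-a_1}\Big).
\]
For $w_1,w_2,w_3\in\F_q^*$ put $\Delta(w)=(w_1+w_2+w_3)^2-4(w_1w_2+w_1w_3+w_2w_3)$. We have the classical identity
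\[
\sum_{c\neq0}\prod_{j=1}^3\mathrm{Kl}(cw_j)=1+q\sum_{\sum w_j/y_j=0}\psi(y_1+y_2+y_3)=q^2\eta(\Delta(w))+2q+1 .
\]
Indeed, the conic $\sum w_j/y_j=0$ has $q-2$ projective points with nonzero coordinates, and $1+\eta(\Delta(w))$ of them satisfy $\sum y_j=0$.

Expand the cube in (\ref{eq36}) and apply this identity with $w_j=x_j^2/(x_j^2-a_1)$. The scaling $(x_j,a_1)\mapsto(cx_j,c^2a_1)$ fixes $w$ and $\eta(a_1)$. Summing over its orbits, we find that the left side of (\ref{eq36}) is
\begin{equation}\label{eq37}
q^3\sum_{x_1+x_2+x_3=0}\eta(a_1\Delta(w))-q^2\sum\eta(a_1\Delta(w))+O(q^4).
\end{equation}
Both sums are over nonzero $x_1,x_2,a_1$, with $x_3=1$ and $a_1\neq x_j^2$.

Let $s_1,s_2,s_3$ be the elementary symmetric functions of $x_1^2,x_2^2,x_3^2$, and put $J=\prod_j(x_j^2-a_1)=s_3-a_1s_2+a_1^2s_1-a_1^3$. Then
\[
J\sum_jw_j=3s_3-2a_1s_2+a_1^2s_1,\qquad J\sum_{i<j}w_iw_j=3s_3-a_1s_2 .
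\]
In characteristic $3$ this gives
\[
a_1J^2\Delta(w)=a_1^2\big(a_1^3(s_1^2-s_2)+s_2s_3\big),\qquad s_1^2-s_2=\prod_{\pm,\pm}(x_1\pm x_2\pm x_3).
\]
If $s_1^2\neq s_2$, the sum over $a_1$ is $O(1)$, because cubing is a bijection. There are only $O(q)$ other pairs $(x_1,x_2)$, so the second sum in (\ref{eq37}) is $O(q^2)$. If $x_1+x_2+x_3=0$, then $a_1J^2\Delta(w)=(a_1s_1x_1x_2x_3)^2$ and $s_1=-(x_1-x_2)^2$. So the first sum is $q^2+O(q)$. This proves (\ref{eq36}) and completes the proof of Theorem \ref{thm2}.

\subsection{Equidistribution}
\begin{proof}[Proof of Corollary \ref{cor2}]
Twist $\cF$ to weight zero, using the positive square root of $q$. By Lemma \ref{leDual}, the Frobenius elements at $\F_q$-points lie in $\mathbf G$. They lie in a single coset $G\gamma$, and $K_q=K\cap G\gamma$ by Theorem \ref{thm2}. In the exceptional case $\gamma\in G$, since $\gamma$ normalizes $G_2$.

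By the Peter--Weyl theorem we may take $\phi=\tr\Lambda$ for an algebraic representation $\Lambda$ of $\GL_N$. The trace formula and Deligne's theorem give
\[
\frac1{(q-1)^r}\sum_{\vec a}\tr\Lambda(\Theta(\vec a))=\tr(\gamma\mid\Lambda^G)+O(Cq^{-1/2}),
\]
where $C$ is the sum of the compactly supported Betti numbers of $\Lambda(\cF)$. The main term is $\int_{K_q}\tr\Lambda$.

To bound $C$ we use the complexity of \cite[\S\S5--7]{QST}. It bounds Betti numbers, and it is bounded independently of $p$ for Artin--Schreier sheaves of functions of fixed degree. It stays bounded under the six operations, and on passing to direct summands and to perverse constituents. Now $\cH$ is, up to a shift, the direct image with compact support of the Artin--Schreier sheaf of
\[
\sum_{i,j}x_{ij}+t\Big(\sum_ia_i\prod_jx_{ij}^{-b_{ij}}-1\Big),
\]
and $\cF$ is a constituent of $\cH$. So $C$ is bounded in terms of $\Lambda$, the $n_i$ and the $b_{ij}$. This proves the first assertion.

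By Theorem \ref{thm1}, $q^{-(n-1)/2}|S_1(\vec a)|=|\tr\Theta(\vec a)|+O(q^{-1/2})$. The law of $|\tr|$ on $K_q$ is one of finitely many measures, since in the unitary case it is always the law on $\mathrm{SU}(N)$. The coset $K_q$ contains a scalar matrix, so that the maximum of $|\tr|$ is $N$, unless $N$ is even and $K_q=\mathrm O(N)\setminus\SO(N)$. In that case each element has the eigenvalues $1$ and $-1$, and the maximum is $N-2$. The second assertion follows.
\end{proof}

\end{document}
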